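\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bL}{\mathbf{L}}

\title{Optimal stopping problems for linear diffusions\\ by a shooting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give an elementary proof of the main theorem of Ciss\'e,
Patie and Tanr\'e [\textit{Ann. Appl. Probab.} \textbf{22} (2012)
1243--1265], which reduces the optimal stopping of a linear diffusion, with
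random discounting and a cost of observations, to the choice of an interval.
The reduction follows from It\^o's formula, the initial value problem for a
linear differential equation and the connectedness of the real line. It
remains valid when the total expected cost is infinite. We also show that the
optimality criterion in that theorem, as printed, is met only by the zero
problem, and we prove a necessary and sufficient criterion alongside it. Two
Brownian examples illustrate these points.
\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\geq0}$ be a regular diffusion on an interval $E=(l,r)$, and
write $\Pb_x$ and $\E_x$ for its law and expectation when $X_0=x$. Given
continuous functions $a>0$, $c\geq0$ and $g\geq0$ on $E$, put
\[
A_t=\int_0^t a(X_s)\,ds,\qquad C_t=\int_0^t c(X_s)e^{-A_s}\,ds .
\]
We study the optimal stopping problem
\begin{equation}\label{eq:problem}
V(x)=\sup_T J(T),\qquad J(T)=\E_x\bigl[e^{-A_T}g(X_T)-C_T\bigr],
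\end{equation}
with reward $g$, random discounting $A$ and cost of observations $C$. The main
theorem of Ciss\'e, Patie and Tanr\'e \cite[Theorem 3.9]{CPT} says that, if
$\delta(y)=\E_y[C_\infty]$ is finite, then \eqref{eq:problem} is equivalent to
an undiscounted problem over exit times of intervals, and it gives a criterion
for an interval to be optimal. Their proof goes through a time change, the
removal of the cost and an $h$-transform. The decisive fact, that exit times
suffice, is imported from the general theory of Dynkin \cite{Dynkin} and
Shiryaev \cite{Shiryaev}.

Several other routes to this fact are known. Salminen \cite{Salminen} uses the
Martin representation of excessive functions. Dayanik and Karatzas \cite{DK}
and Dayanik \cite{Dayanik} identify the value function with a smallest concave
majorant after a change of scale. Beibel and Lerche \cite{BL97,BL00} divide
the reward by a convex combination of the two fundamental solutions and
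distinguish cases according to where the ratio is largest; see Irle and
Paulsen \cite{IP} for linear costs. The work closest to ours is that of Helmes
and Stockbridge \cite{HS}. They embed the problem in a linear program over
measures, compute the reward of a two-point rule explicitly, and deduce that
the supremum over such rules equals the value of a restricted dual program.
The resulting description of the value as a minimum over harmonic majorants
was also proved by Christensen and Irle \cite{CI} and by Lamberton and Zervos
\cite{LZ}. Without discounting, Henderson, Hobson and Zeng \cite{HHZ} obtain
the sufficiency of exit times from a Skorokhod embedding.

In this paper, we obtain the reduction to intervals and the dual formula
together, from one short lemma. Let $\bL$ be the generator of $X$ and let $v$
be the supremum of $J$ over exit times of intervals. The solutions of
$\bL u-au=c$ with $u(x)=v$ form a line, parametrized by the slope $u'(x)$.
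Some of them pass below $g$ to the left of $x$, and some pass below $g$ to the
right. None does both, since it would exhibit an interval worth more than $v$.
As both conditions are open, some solution does neither. This solution
majorizes $g$, and It\^o's formula gives $V(x)\leq v$.

The argument needs no excessive functions, concave envelopes, linear
programming, fundamental solutions or Green function. It does not compute the
reward of any stopping rule, and it has no cases depending on the reward or on
the boundary behaviour of $X$. Our contribution is this proof, not the dual
formula. The idea of tuning one parameter to balance the two sides of $x$ is
due to Beibel and Lerche \cite{BL97}. Solutions of the inhomogeneous equation
indexed by their slope are used, for integral criteria, by Guerra, Nunes and
Oliveira \cite{GNO}. The device of two disjoint open sets is the classical
shooting method for differential equations (see Hastings and McLeod
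\cite{HM}), and it plays here the role of the one-dimensional step in the
Hahn--Banach theorem.

Section~\ref{sec:prelim} fixes the notation and lists the two textbook facts
that we use. Section~\ref{sec:main} contains the proof of the main theorem,
together with a correction concerning its optimality criterion.
Section~\ref{sec:jumps} treats the companion result of \cite{CPT} for
processes without positive jumps, and Section~\ref{sec:examples} gives two
examples.

\section{Preliminaries}\label{sec:prelim}

As in \cite{CPT}, the process $X$ is a regular strong Markov solution of
\[
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,
\]
where $W$ is a Brownian motion and $b$ and $\sigma>0$ are continuous on $E$.
We write $\bL u=\frac12\sigma^2u''+bu'$. If $X$ reaches an end of $E$ at a
finite time $\zeta$, it is killed there and the cost stops accruing; otherwise
$\zeta=\infty$. Every expression of the form $e^{-A_T}f(X_T)$ is zero on
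$\{T\geq\zeta\}$. The supremum in \eqref{eq:problem} is over the stopping
times with $\E_x[C_T]<\infty$, that is, over all of them when
$\delta(x)<\infty$.

The starting point $x\in E$ is fixed from now on. Let $\cO$ be the set of open
intervals $B\subsetneq E$ containing $x$. For $B\in\cO$, let $\partial B$ be
the set of its endpoints which belong to $E$, and let
$T_B=\inf\{t\geq0;\,X_t\notin B\}$. We denote by $\cO_2$ the set of those
$B\in\cO$ with both endpoints in $E$. General open sets would give no further
stopping times, because only the component containing $x$ matters.

Besides It\^o's formula and the strong Markov property, we use two facts.
\begin{enumerate}
\item[(F1)] If $B\in\cO_2$, then $T_B<\zeta$ almost surely. If $B\in\cO$ and
$z\in\partial B$, then $\Pb_x(T_B<\zeta,\,X_{T_B}=z)>0$. For $B\in\cO_2$ see
\cite[Section 5.5.C]{KS}; for the other intervals this is regularity.
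\item[(F2)] For any continuous $k$, the linear equation $\bL u-au=k$ has
exactly one solution $u\in C^2(E)$ with prescribed value and slope at a given
point \cite[Chapter 3]{CL}.
\end{enumerate}
We write $\cS_k$ for the set of all solutions of this equation. By uniqueness,
a nonnegative element of $\cS_0$ is either positive or identically zero, since
its slope vanishes at any of its zeros.

\section{Optimal stopping problem for linear diffusions}\label{sec:main}

We proceed in three steps.
\begin{enumerate}
\item[(1)] It\^o's formula shows that a solution lying above $g$ bounds the
value.
\item[(2)] A shooting argument produces such a solution from the exit times
alone.
\item[(3)] We rewrite the outcome in the notation of \cite{CPT}.
\end{enumerate}
The function $\delta$ appears only in the last step.

\subsection{An upper bound}

\begin{lemma}\label{lem:ito}
Let $u\in\cS_c$ and let $T$ be a stopping time.
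\begin{enumerate}
\item[\textup{(i)}] If $T\leq T_B$ for some $B\in\cO_2$, then
$\E_x[e^{-A_T}u(X_T)-C_T]=u(x)$.
\item[\textup{(ii)}] If $u\geq0$, then
$\E_x[e^{-A_T}u(X_T)]\leq u(x)+\E_x[C_T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\bL u-au=c$, It\^o's formula gives
\[
e^{-A_{t\wedge T}}u(X_{t\wedge T})-C_{t\wedge T}
=u(x)+\int_0^{t\wedge T}e^{-A_s}(\sigma u')(X_s)\,dW_s .
\]
The integrand is bounded, so the stochastic integral has mean zero. The
left-hand side is bounded in absolute value by
$\max_{\overline B}|u|+\max_{\overline B}(c/a)$, because
$\int_0^t a(X_s)e^{-A_s}ds\leq1$. Take expectations and let $t\to\infty$.

(ii) Let $B_n\in\cO_2$ increase to $E$. By (i) at time $T\wedge T_{B_n}$ and
since $u,c\geq0$,
\[
\E_x\bigl[e^{-A_T}u(X_T);\,T<T_{B_n}\bigr]
\leq u(x)+\E_x[C_{T\wedge T_{B_n}}]\leq u(x)+\E_x[C_T].
\]
The events $\{T<T_{B_n}\}$ increase to $\{T<\zeta\}$, and monotone convergence
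applies.
\end{proof}

\subsection{Shooting from the starting point}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:shoot}
Let $f:E\to\R$ be any function and let $v\in\R$ satisfy
\begin{equation}\label{eq:hyp}
\E_x\bigl[e^{-A_{T_B}}f(X_{T_B})-C_{T_B}\bigr]\leq v
\qquad\text{for all }B\in\cO_2 .
\end{equation}
Then there exists $u\in\cS_c$ with $u(x)=v$ and $u\geq f$ on
$E\setminus\{x\}$.
\end{lemma}

\begin{proof}
Let $u_\lambda\in\cS_c$ have value $v$ and slope $\lambda$ at $x$. By
linearity, $u_\lambda=u_0+\lambda w$ with $w(x)=0$ and $w'(x)=1$. Put
\[
\Lambda^-=\{\lambda;\ u_\lambda(\alpha)<f(\alpha)\text{ for some }\alpha<x\},
\qquad
\Lambda^+=\{\lambda;\ u_\lambda(\beta)<f(\beta)\text{ for some }\beta>x\}.
\]
Both sets are open, being unions of open sets. Both are nonempty, because $w$
takes nonzero values on each side of $x$. They are disjoint. Indeed, if
$\lambda$ belonged to both, with corresponding points $\alpha<x<\beta$, then
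for $B=(\alpha,\beta)$ we would have $f(X_{T_B})>u_\lambda(X_{T_B})$ almost
surely, and Lemma~\ref{lem:ito}(i) would give
\[
\E_x\bigl[e^{-A_{T_B}}f(X_{T_B})-C_{T_B}\bigr]
>\E_x\bigl[e^{-A_{T_B}}u_\lambda(X_{T_B})-C_{T_B}\bigr]=v,
\]
contrary to \eqref{eq:hyp}. Since $\R$ is connected, some $\lambda$ lies in
neither set. Take $u=u_\lambda$.
\end{proof}

This already settles the reduction to intervals, whether or not $\delta$ is
finite.

\begin{proposition}\label{prop:dual}
With the convention $\min\varnothing=\infty$, we have
\[
V(x)=\sup_{B\in\cO_2}J(T_B)=\min\{u(x);\ u\in\cS_c,\ u\geq g\}.
\]
\end{proposition}

\begin{proof}
Call the middle term $v$. By Lemma~\ref{lem:ito}(ii), $v\leq V(x)\leq u(x)$
for every $u\in\cS_c$ with $u\geq g$. If $v=\infty$, we are done. Otherwise
Lemma~\ref{lem:shoot} gives $u\in\cS_c$ with $u(x)=v$ and $u\geq g$ off $x$,
hence on all of $E$ by continuity.
\end{proof}

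\subsection{The main theorem}

For $B\in\cO$, let $\phi^B(y)=\E_y[e^{-A_{T_B}};\,T_B<\zeta]$. This function
equals $1$ on $\partial B$, and $\phi^B(x)>0$ by (F1). Following \cite{CPT},
we set $h^B=\phi^B/\phi^B(x)$ and define a probability measure by
\begin{equation}\label{eq:measure}
d\Pb_x^{h^B}=e^{-A_{T_B}}h^B(X_{T_B})\,d\Pb_x .
\end{equation}
(In \cite{CPT} these objects are introduced after a time change that makes $A$
linear; we keep the original clock.) We also put
\[
\cH=\{h\in\cS_0;\ h>0,\ h(x)=1\}.
\]
Items (1) and (2) below are the two assertions of \cite[Theorem 3.9]{CPT}.
Item (3) is a supplement, explained in Remark~\ref{rem:criterion}.

\begin{theo}\label{thm:main}
Assume that $\delta$ is finite on $E$, and let $f=g+\delta$.
\begin{enumerate}
\item[\textup{(1)}] Problem \eqref{eq:problem} is equivalent to the problem
\begin{equation}\label{eq:reduced}
M=\sup_{B\in\cO}\E_x^{h^B}\biggl[\frac{f(X_{T_B})}{h^B(X_{T_B})}\biggr].
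\end{equation}
More precisely, the expectation in \eqref{eq:reduced} equals
$J(T_B)+\delta(x)$ for each $B\in\cO$, and $V(x)=M-\delta(x)$.
\item[\textup{(2)}] If $B^*\in\cO$ and $z^*\in\partial B^*$ satisfy
\begin{equation}\label{eq:printed}
\frac{f(z^*)}{h^{B^*}(z^*)}=\sup_{B\in\cO,\ z\in\partial B}\frac{f(z)}{h^B(z)},
\end{equation}
then $M$ equals this number and $T_{B^*}$ is optimal.
\item[\textup{(3)}] We have $M=\min_{h\in\cH}M_h$, where $M_h=\sup_E f/h$. If
$h\in\cH$ and $B^*\in\cO$ satisfy
\begin{equation}\label{eq:criterion}
\E_x\bigl[e^{-A_{T_{B^*}}}h(X_{T_{B^*}})\bigr]=1
\quad\text{and}\quad
\frac{f(z)}{h(z)}=M_h\ \text{ for all }z\in\partial B^*,
\end{equation}
then $M=M_h$ and $T_{B^*}$ is optimal. Conversely, if $T_{B^*}$ is optimal and
$M>0$, then \eqref{eq:criterion} holds for every minimizing $h$.
\end{enumerate}
\end{theo}

\begin{remark}\label{rem:criterion}
(1) The function $h^B$ takes the same value at both ends of $B$, and this
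makes \eqref{eq:printed} degenerate. We shall see that it forces $f=0$ off
$x$, hence $g\equiv c\equiv0$. So item (2) is true, but it applies to no other
problem. The proof in \cite{CPT} ends by identifying $M$ with the supremum in
\eqref{eq:printed}. This fails in general, as Section~\ref{sec:ex1} shows.

(2) Condition \eqref{eq:criterion} is the criterion of Beibel and Lerche
\cite{BL97,BL00}, and it is the one actually applied in the examples of
\cite{CPT}. For $B^*\in\cO_2$, its first part is automatic by
Lemma~\ref{lem:ito}(i) with zero cost. For $\partial B^*=\{z^*\}$, its first
part reads $h(z^*)=h^{B^*}(z^*)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) For any stopping time $T$, the strong Markov property gives
$\delta(x)=\E_x[C_T]+\E_x[e^{-A_T}\delta(X_T)]$. Therefore
\begin{equation}\label{eq:cost}
J(T)+\delta(x)=\E_x\bigl[e^{-A_T}f(X_T)\bigr].
\end{equation}
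For $T=T_B$, the right-hand side is the expectation in \eqref{eq:reduced},
because $h^B$ cancels against the density \eqref{eq:measure}. Now apply
Proposition~\ref{prop:dual}.

(2) For $z\in\partial B$ we have $f(z)/h^B(z)=f(z)\phi^B(x)$. Suppose that
$z^*>x$, the other case being symmetric. Choose $\alpha\in B^*$ with
$\alpha<x$, and let $B=(\alpha,z^*)$. Then $T_B\leq T_{B^*}$, with strict
inequality on the event $\{X_{T_B}=\alpha\}$, which has positive probability.
Since $a>0$, we get $\phi^B(x)>\phi^{B^*}(x)$. But $z^*\in\partial B$, so
\eqref{eq:printed} forces $f(z^*)=0$. The supremum in \eqref{eq:printed} is
thus zero, and $f=0$ off $x$. Every expectation in \eqref{eq:reduced} then
vanishes, so $M=0$ and $T_{B^*}$ is optimal by (1).

(3) We use both lemmas with zero cost. Lemma~\ref{lem:shoot}, applied to the
zero function with $v=1$, shows that $\cH$ is nonempty. If $h\in\cH$ and
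$M_h<\infty$, then \eqref{eq:cost} and Lemma~\ref{lem:ito}(ii) give, for every
$T$,
\begin{equation}\label{eq:chain}
J(T)+\delta(x)=\E_x\bigl[e^{-A_T}f(X_T)\bigr]
\leq M_h\,\E_x\bigl[e^{-A_T}h(X_T)\bigr]\leq M_h .
\end{equation}
Hence $M\leq M_h$ for all $h\in\cH$. If $M<\infty$, Lemma~\ref{lem:shoot} with
$v=M$ gives $u\in\cS_0$ with $u(x)=M$ and $u\geq f$ off $x$. Also
$f(x)\leq M$, by \eqref{eq:cost} with $T=0$. Thus $u\geq f\geq0$ on $E$, and
by (F2) we can write $u=Mh$ with $h\in\cH$ (any $h$ will do if $M=0$). For
this $h$ we have $M_h\leq M$, which proves the formula for $M$.

Under \eqref{eq:criterion}, both inequalities in \eqref{eq:chain} are
equalities for $T=T_{B^*}$, so $M=M_h$ and $T_{B^*}$ is optimal. Conversely,
let $T_{B^*}$ be optimal, so that $M<\infty$, and let $M_h=M>0$. Then both
inequalities are again equalities. The second one gives the first part of
\eqref{eq:criterion}, and the first one gives the second part, by (F1).
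\end{proof}

\section{Extension to processes without positive jumps}\label{sec:jumps}

For completeness, we prove the companion result \cite[Theorem 4.2]{CPT}. No
shooting is needed, since the majorant is supplied by the hypothesis. The
argument is the one-sided method of Beibel and Lerche \cite{BL00}; see also
Baurdoux \cite{Baurdoux}.

In this section, $X$ is a c\`adl\`ag strong Markov process on an interval $E$,
with infinite lifetime and no positive jumps. We put
$T_z=\inf\{t\geq0;\,X_t\geq z\}$ and assume that
$\rho(y,z)=\E_y[e^{-A_{T_z}};\,T_z<\infty]$ is positive for all $y\leq z$ in
$E$. Upward passages occur without overshoot, so the strong Markov property
gives $\rho(y,z')=\rho(y,z)\rho(z,z')$ for $y\leq z\leq z'$. Hence
$h^+(y)=\rho(y,z)/\rho(x,z)$ does not depend on the choice of
$z\geq x\vee y$. This function is positive and nondecreasing, with $h^+(x)=1$
and $\rho(y,z)=h^+(y)/h^+(z)$.

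\begin{theo}
Assume that $\delta$ is finite, let $f=g+\delta$, and suppose that
\[
D:=\sup_{z\in E}\frac{f(z)}{h^+(z)}
=\sup_{z\in E,\ z\geq x}\frac{f(z)}{h^+(z)}<\infty .
\]
Then $V(x)=D-\delta(x)$. If the supremum is attained at $z^*\geq x$, then
$T_{z^*}$ is optimal.
\end{theo}

\begin{proof}
Fix a stopping time $T$ and a level $z\geq x$. Let $S$ be the first time from
$T$ onwards at which $X\geq z$. Since $S\geq T_z$, the strong Markov property
at $T$ yields
\[
\E_x\bigl[e^{-A_T}h^+(X_T);\,X_T\leq z\bigr]
=h^+(z)\,\E_x\bigl[e^{-A_S};\,S<\infty,\,X_T\leq z\bigr]
\leq h^+(z)\rho(x,z)=1 .
\]
Let $z$ increase to $\sup E$, or take $z=\max E$ if it exists. We obtain
$\E_x[e^{-A_T}h^+(X_T)]\leq1$. Identity \eqref{eq:cost} used only the strong
Markov property, so it gives $J(T)+\delta(x)\leq D$. It also gives
$J(T_z)+\delta(x)=f(z)/h^+(z)$ for $z\geq x$. Both claims follow.
\end{proof}

\section{Examples}\label{sec:examples}

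In both examples, $X$ is a standard Brownian motion, $a\equiv\frac12$ and
$x=0$.

\subsection{A capped reward}\label{sec:ex1}

Let $c\equiv0$ and $g(y)=\min(y^+,1)$. The function $h(y)=e^y$ belongs to
$\cH$, and $g/h$ attains its maximum $e^{-1}$ at $y=1$. For $B^*=(-\infty,1)$
we have $\phi^{B^*}(0)=e^{-1}$, so \eqref{eq:criterion} holds and
$V(0)=M=e^{-1}$. On the other hand, $B=(-\varepsilon,1)$ gives
$g(1)/h^B(1)=\phi^B(0)\geq e^{-\varepsilon}$. The supremum in
\eqref{eq:printed} is therefore $1$, which differs from $M$.

\subsection{An infinite total cost}

Let $c(y)=\cosh y$ and $g(y)=K|\sinh y|$ with $K>0$. Since
$\E_y[\cosh X_t]=e^{t/2}\cosh y$, we have $\delta\equiv\infty$, and the cost
cannot be absorbed into the reward. Nevertheless
$u(y)=y\sinh y+v\cosh y$ belongs to $\cS_c$ for every $v$, and
\[
u(y)-g(y)=\bigl(v-(K-|y|)\tanh|y|\bigr)\cosh y .
\]
Take $v=\max_{y\geq0}(K-y)\tanh y$. The maximum is attained at the unique root
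$y^*\in(0,K)$ of $y+\sinh y\cosh y=K$. Then $u\geq g$, with equality at
$\pm y^*$. By the two parts of Lemma~\ref{lem:ito},
$V(0)=(K-y^*)\tanh y^*$, and the exit time from $(-y^*,y^*)$ is optimal.

\end{document}
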